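\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{openproblem}{Open Problem}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{The self-assembly of exact shapes at temperature 1,\\ almost surely or with one other outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar non-cooperative (``temperature 1'') tile assembly is widely believed to be unable to compute the shapes that it builds. This is a theorem for systems with a single terminal assembly. We show that it fails under two small relaxations of what it means to build a shape, with no change to the model.

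The first is to ignore an event of probability zero. For every decidable set $A$, we give a temperature 1 system that never places a tile outside a shape encoding $A$, and that fills this shape with probability one. No system, at any temperature, does this for an undecidable set.

The second is to allow one other terminal shape, the whole plane. Then $O(\log N/\log\log N)$ tile types build the $N\times N$ square. Every finite shape without holes is built, up to scale, with the number of tile types given by its Kolmogorov complexity. The infinite shapes built in this way encode exactly the hyperarithmetical sets.

It follows that deciding whether a temperature 1 system builds a unique shape is $\Pi^1_1$-complete. We also show that equality of terminal assemblies is undecidable, which answers a question asked by Meunier in 2013.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a program is written into a set of molecules, and its output is the object that they form when mixed. The standard mathematical account of this process is Winfree's abstract Tile Assembly Model \cite{Winfree}. Square tiles join a growing assembly one at a time, in any order, wherever their glues match their neighbors with total strength at least a threshold called the \emph{temperature}.

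At temperature 2, a tile can be made to wait for two neighbors. This is enough to simulate Turing machines \cite{Winfree} and to build $N\times N$ squares with $O(\log N/\log\log N)$ tile types \cite{RW,ACGH}. It also builds a scaled copy of any finite shape of Kolmogorov complexity $K$ with $O(K/\log K)$ tile types \cite{SW}. At temperature 1, a single matching glue always suffices, and the general expectation has been that none of this survives. Rothemund and Winfree conjectured that squares then need $2N-1$ tile types \cite{RW}. Meunier \cite{Meunier} took up this conjecture, found paths that reach further than their number of tile types, and asked what the model can compute. In particular, he asked whether one can decide if two systems have the same terminal assemblies.

The expectation has since been confirmed for \emph{directed} systems, those with only one terminal assembly. Their shapes are semilinear, by the work of Doty, Patitz and Summers \cite{DPS}, completed in \cite{MRW,MR21}. Their finite shapes have diameter linear in the number of tile types \cite{IR}. For general systems, long paths can be pumped or blocked \cite{MRW}, and Turing machines cannot be simulated in the usual way inside a bounded rectangle \cite{MW}. Ivanov and Regnault \cite{IR} regard the computational power of the general model as open, and read these results as evidence that it is decidable.

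Less is known in the positive direction. With $n$ tile types, a system whose assemblies are all finite can be made to build a path of width $\Omega(n\log n)$ \cite{MR19}. Computation becomes possible if the model is changed, for instance by a third dimension \cite{CFS} or by synchronous growth \cite{Sync}. In the unchanged model, two works are closest to ours. Cook, Fu and Schweller \cite{CFS} simulate time-bounded Turing machines, and build squares with $O(\log^2N)$ tile types, with a small positive probability of an incorrect result. Adleman, Kari, Kari, Reishus and Sos\'ik \cite{AKKRS} prove that the existence of an infinite path of tiles is undecidable. Their gadget lets a path guess a symbol written next to it, and stops the path if the guess is wrong. It is the starting point of all our constructions. By itself it does not build a prescribed shape, since the path may stop anywhere. Our contribution is to control everything that is left when it stops.

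\subsection{Main results}

The terms used here are defined in Section~\ref{sec:def}. For a set $A$ of positive integers and $c\ge 3$, let
\[
P_{A,c}=\Z^2\setminus\{(ci,cj) : i\in\Z,\ j\in A\}
\]
be the plane with one row of holes for each element of $A$. This shape is semilinear only if $A$ is eventually periodic. Our first result shows that the semilinearity theorem has no almost sure version.

\begin{restated}{Theorem \ref{thm:as}}
If $A$ is decidable, there are an integer $c$ and a temperature 1 system that never places a tile outside $P_{A,c}$ and that, for all positive concentrations, assembles $P_{A,c}$ with probability one. Conversely, if a system at any temperature assembles $P_{A,c}$ with probability one, then $A$ is decidable.
\end{restated}

The other results involve no probability. They describe all the terminal shapes of a system. If one extra outcome is tolerated, then temperature 1 matches the optimal bounds of temperature 2.

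\begin{restated}{Theorem \ref{thm:finite}}
For every large enough $N$, there is a temperature 1 system with $O(\log N/\log\log N)$ tile types that has exactly two terminal shapes: an $N\times N$ square and $\Z^2$. For every finite hole-free shape $X$ of Kolmogorov complexity $K$, there is a temperature 1 system with $O(K/\log K)$ tile types that has exactly two terminal shapes: a scaled copy of $X$ and $\Z^2$.
\end{restated}

For infinite shapes we obtain a characterization. In Section~\ref{sec:infinite}, we encode each $x\in\{0,1\}^\N$ in the step heights of an infinite staircase $W_x$.

\begin{restated}{Theorem \ref{thm:analytic}}
A set $\mathcal A\subseteq\{0,1\}^\N$ is $\Sigma^1_1$ if and only if, for some scale $c$, there is a temperature 1 system whose terminal shapes are exactly $\Z^2$ and the $W_x^c$ with $x\in\mathcal A$.
\end{restated}

For example, some system has just two terminal shapes, one of which encodes the halting problem. Corollary~\ref{cor:decision} derives the exact complexity of four verification problems, including Meunier's.

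We do not settle the case of non-directed systems with exactly \emph{one} terminal shape, either for squares or for infinite shapes. Our results show that a limitation theorem for that case must use every terminal assembly: it can spare neither a null set nor a single shape.

\section{Definitions and preliminaries}
\label{sec:def}

A \emph{tile type} is a unit square with a glue on each side, and each glue has a nonnegative integer strength. An \emph{assembly} is a partial map from $\Z^2$ to tile types. A \emph{system} $(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a seed $\sigma$, which is always a single tile in this paper, and a temperature $\tau$. A tile can \emph{attach} at an empty position if its glues that match the abutting glues have total strength at least $\tau$. An assembly is \emph{producible} if it is the limit of a finite or infinite sequence of attachments from $\sigma$. It is \emph{terminal} if it is producible and nothing can attach to it. A \emph{terminal shape} is the domain of a terminal assembly.

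For \emph{random assembly}, each type $t$ is given a concentration $\rho(t)>0$, and each pair $(p,t)\in\Z^2\times T$ an independent Poisson clock of rate $\rho(t)$. When this clock rings, $t$ attaches at $p$ if it can. With equal concentrations, the sequence of assemblies is the Markov chain of \cite{CFS}. The total rate of attachment is at most linear in the size of the assembly, so almost surely the assembly is finite at all times. Almost surely its limit is terminal, since every clock rings infinitely often. Every finite producible assembly occurs with positive probability. The system \emph{assembles $X$ with probability one} if the domain of the limit is almost surely $X$.

A \emph{shape} is a nonempty connected subset of the grid $\Z^2$. It is \emph{hole-free} if its complement is nonempty and connected. Its copy at scale $c$ is $X^c=\{(x,y):(\lfloor x/c\rfloor,\lfloor y/c\rfloor)\in X\}$. We identify the four directions with unit vectors, and say that side $d$ of position $p$ \emph{faces} $p+d$. It is a \emph{boundary side} of $X$ if $p\in X$ and $p+d\notin X$.

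\subsection{Growth rules}

We describe our systems by a finite set of \emph{kinds}, a seed kind, and \emph{rules} $\kappa\xrightarrow{d}\kappa'$. Such a rule says that if $p$ holds a tile of kind $\kappa$ and $p+d$ is empty, then a tile of kind $\kappa'$ may be placed at $p+d$.

\begin{lemma}
\label{lem:rules}
Any set of $n$ rules is implemented exactly by a temperature 1 system with $n+1$ tile types.
\end{lemma}

\begin{proof}
All glues have strength 1. For the rule $\kappa\xrightarrow{d}\kappa'$, take a tile type of kind $\kappa'$ with the glue $(\kappa,d)$ on its side $-d$, called its input, and the glue $(\kappa',d')$ on each other side $d'$, called an output. The seed has four outputs. Two abutting outputs never match, because they name opposite directions. By induction, every input in a producible assembly faces a tile. So a new tile can bind only by its input, and it can do so exactly when its rule applies.
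\end{proof}

\subsection{The known gadget}

\begin{definition}
A \emph{walk automaton} has finitely many states, some of them initial, and transitions between states. Each state has an \emph{entry side} and a different \emph{exit side}, both called \emph{free}. Each of its other two sides is free, or \emph{closed}, or has a \emph{color} in $\{1,\dots,k\}$. All initial states have the same entry side. In a transition from $q$ to $q'$, the entry side of $q'$ is opposite to the exit side of $q$. The \emph{size} of the automaton is its number of states and transitions. It is \emph{plain} if it has no colors and one initial state.

A \emph{walk} is a finite or infinite sequence of states that starts at an initial state and follows transitions. It is laid out in $\Z^2$, each state being placed at the position faced by the exit side of the previous one. A walk is \emph{simple} if no position is repeated. It is a \emph{zipper} if it is simple and any two abutting colored sides have the same color.
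\end{definition}

The next lemma is a version of the motif construction of \cite{AKKRS}. We include a proof because we need a few details of its geometry. For $c=2m+1$, the \emph{block} of $z\in\Z^2$ is $cz+\{-m,\dots,m\}^2$. Its \emph{center} is $cz$, and its \emph{ports} are the middle cells of its four sides.

\begin{lemma}
\label{lem:motif}
Consider a walk automaton of size $e$ with $k\geq 1$ colors, and let $c=2m+1$ with $m\ge 4k+3$. Each state can be given a path, its \emph{motif}, from the entry port to the exit port of its block, with the following properties.
\begin{enumerate}
\item A motif contains the four ports and every cell along a closed side. It contains no center. It leaves its block only across colored north and east sides, and only by one cell.
\item If the motifs of a walk are pairwise disjoint, then the walk is a zipper.
\item The motifs of a zipper are pairwise disjoint, provided that none of its closed sides faces one of its positions.
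\end{enumerate}
The initial parts of the concatenated motifs of walks are the walks of a plain automaton of size $O(c^2e)$, whose closed sides are the unit sides that make up the closed sides of blocks.
\end{lemma}

\begin{proof}
Number the cells along each side of the block from $0$ to $c-1$, eastward or northward. Start from the cycle through the outermost cells of the block. To make \emph{bump $i$} on a side, go from cell $4i-1$ to cell $4i$ through the two cells just outside them. To make \emph{dent $i$}, go from cell $4i-2$ to cell $4i+1$ through the four cells just inside, which vacates cells $4i-1$ and $4i$.

A north or east side of color $i$ gets bump $i$. A south or west side gets dent $i$ if it has color $i$, and all $k$ dents if it is free. Other sides stay flat. The result is a simple cycle, and no bump or dent involves a corner or the three middle cells of a side.

The motif follows this cycle counterclockwise from the entry port to the cell just before the exit port. It then crosses the block to the clockwise neighbor of the entry port. To do so, it takes two steps inward, follows a simple path that avoids the center and the two outermost layers of the block, and takes two steps outward. Finally, it follows the cycle clockwise to the exit port. This gives (1).

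Two motifs in the same block share its corners. Motifs in different blocks meet exactly when bump $i$ of one faces a side of the other that lacks dent $i$, that is, a side that is closed or has another color. This gives (2) and (3).

The plain automaton has one state for each cell of each motif. The motifs of the initial states all begin with the same step, so their first states can be merged.
\end{proof}

We call the walks of this plain automaton \emph{fine walks}. By (2), a simple fine walk consists of the motifs of a zipper, followed by at most one incomplete motif. The colors of that last state are unverified, and our constructions must be safe whatever they are.

\subsection{Sweeping machines}
\label{sec:sweep}

A \emph{sweeping machine} has a finite control, possibly nondeterministic, and a finite vertical tape of at least two cells, whose ends are recognizable from their symbols. Its first sweep writes the initial tape. It then sweeps the tape from end to end in alternating directions, rewriting each cell, and it may append up to two cells at the end of a sweep. If its tape keeps growing, such a machine simulates any Turing machine: each move of the head is made during the next sweep in the direction of that move.

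A sweeping machine defines a walk automaton whose colors are the tape symbols. Sweep number $t$ occupies column $t$. At each cell, the automaton guesses the symbol to be read and shows it on the west side. It shows the symbol written on the east side. A newly created cell makes no guess. The last cell of a sweep exits to the east, and passes its symbol through the state to the first cell of the next sweep.

Every guess abuts the symbol written in that row by the previous sweep. By induction, \emph{the zippers of this automaton are exactly the runs of the machine and their initial parts}.

\section{Building decidable shapes with probability one}

A single fine walk will almost surely stop, so our system starts new ones forever. We need three things: a failed walk must place no wrong tile, failed walks must never obstruct all future ones, and the gaps between them must be filled.

\begin{theorem}
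\label{thm:as}
If $A$ is decidable, there are an integer $c$ and a temperature 1 system that never places a tile outside $P_{A,c}$ and that, for all positive concentrations, assembles $P_{A,c}$ with probability one. Conversely, if a system at any temperature assembles $P_{A,c}$ with probability one, then $A$ is decidable.
\end{theorem}

\begin{proof}
Give each $j\in\Z$ a \emph{tag}: \textsf{axis} if $j=0$, \textsf{holes} if $j\in A$, and \textsf{full} otherwise.

\paragraph{The machine.}
We use the following deterministic sweeping machine. Its first sweep enters row $0$ from the west and goes down to row $-1$. Every later downward sweep appends a cell. On the rows $j\le0$, it simulates a Turing machine that computes the tags of $1,2,3,\dots$ in turn. Each time a new tag is known, the next upward sweep appends the corresponding row. The symbol in each row records the tags of that row and of the adjacent rows of the tape. The run is infinite and visits every row.

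We give a tag to each state of its walk automaton. The initial state has tag \textsf{axis}. The tag of every later state is dictated by \emph{the previous state}, which holds the tag of the row it exits to, either in the symbol it has read or, for a new row, in its control. Consequently, all tags are correct along a zipper \emph{and also in any state that follows a zipper}, whatever that state guesses.

Apply Lemma~\ref{lem:motif}, which gives $c=2m+1$. Let \emph{band $j$} be the set of positions $(x,y)$ with $|y-cj|\le m$. The \emph{address} of a position consists of its two coordinates modulo $c$ and the tag of its band. The address tells whether the position is a hole of $P_{A,c}$, and whether it is on the $x$-axis. It also determines the addresses of the neighbors in the same band. No north side is colored, so every motif stays in its band. Each state of the plain automaton therefore claims an address, given by its place in its motif and the tag of that motif.

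\paragraph{The system.}
The kinds are the states of the plain automaton, and one \emph{filler} for each address. The seed is the filler with the address of the origin, placed at the origin. There are four groups of rules, whose conditions refer to the claimed address. A new filler always gets the address deduced from that of its parent.
\begin{enumerate}
\item[(R1)] The transitions of the plain automaton.
\item[(R2)] Any tile may place a filler to its west, north or south, if that position is in the same band and is not a hole.
\item[(R3)] Any tile on the $x$-axis may place a filler to its east.
\item[(R4)] Any tile on the $x$-axis with $x\equiv m\pmod c$ may place the initial state to its east.
\end{enumerate}

\paragraph{No hole is ever tiled.}
We show by induction that every tile claims its true address. This is clear for fillers. Any other tile belongs to a simple fine walk, started by (R4) at the west port of a block of band $0$. Its motif is part of a zipper or follows one, so its tag, and hence its address, is correct. Now fillers avoid holes by their rules, and motifs avoid them because holes are centers of blocks.

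\paragraph{The east stays free.}
Consider a finite producible assembly, and let $(r,0)$ be its easternmost tile on the $x$-axis. We claim that all its tiles have abscissa at most $r+c+1$. A tile in a motif of column $i$ has abscissa at most $ci+m+1$. If $i$ is the first column of its walk, that walk contains $(ci-m,0)$. Otherwise the walk has completed the sweep of column $i-1$, which passes through row $0$, so it contains the port $(c(i-1)+m,0)$. The claim holds in both cases. A filler is either on the axis or no further east than its parent, so it holds for fillers too.

For $h\ge1$, define the \emph{attempt of depth $h$} as the following sequence of attachments. Use (R3) to extend the axis from $(r,0)$ to the first $x\ge r+c+1$ with $x\equiv m\pmod c$. Apply (R4). Then follow the fine walk of the true run until it has entered all the bands from $-h$ to $h$. This walk is simple and stays strictly east of $r+c+1$. So the attempt uses distinct empty positions, and their number is bounded by a constant depending only on $h$.

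\paragraph{Every other position is tiled.}
Fix $h$ and an integer time $n$, and consider the attempt of depth $h$ from the assembly at time $n$. Suppose that between times $n$ and $n+1$ exactly one clock rings at each position of the attempt, that it is the clock of the prescribed tile type, and that these rings come in the prescribed order. Then the attempt is carried out, whatever the clocks do elsewhere. Given the past, this event has probability at least some $p_h>0$ independent of $n$. So it almost surely occurs for infinitely many $n$, and $r$ increases each time.

Almost surely, then, the limit is terminal and every band contains tiles arbitrarily far east. In a terminal assembly, the tiled positions are closed under the moves of (R2). From a tile of abscissa $x$, these moves reach every position of $P_{A,c}$ in the same band with abscissa at most $x-2$. Indeed, the top row of the band has no hole, and of two consecutive columns at most one has a hole. So the limit has domain $P_{A,c}$.

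\paragraph{The converse.}
Suppose that a system assembles $P_{A,c}$ with probability one, and let $z=(0,cj)$ with $j\geq1$. Enumerate the finite producible assemblies until one of them either covers $z$, or covers the four neighbors of $z$ while $z$ is empty and nothing can attach there. The search ends, because some terminal assembly has domain $P_{A,c}$. The assembly found occurs with positive probability, and it fixes forever whether $z$ is tiled. So $j\notin A$ in the first case, and $j\in A$ in the second.
\end{proof}

\begin{remark}
Every finite producible assembly of this system can be completed to $P_{A,c}$, since it occurs with positive probability. So the system also \emph{finitely self-assembles} $P_{A,c}$, in the sense of \cite{Cannon}. It does have smaller terminal shapes: if (R4) is never used, only band $0$ is filled.
\end{remark}

\section{Building finite shapes with one other outcome}

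We now treat failed walks in the opposite way, by making them all lead to the same shape. A flood spreads from every side of the walk that is not closed. The walk first verifies a computation, and only then draws a wall. The flood escapes unless the wall is complete.

\subsection{Flooding}

The \emph{flooded system} of a plain automaton has one kind for each state, and one more kind $*$. Its seed is the initial state. Its rules are the transitions of the automaton, the rule $q\xrightarrow{d}*$ for each side $d$ of each state $q$ that is not closed, and the rule $*\xrightarrow{d}*$ for each $d$.

Let $w$ be a simple walk. A connected component of $\Z^2\setminus w$ is \emph{sealed} if all the sides of $w$ that face it are closed. The \emph{outcome} of $w$ is the complement of the union of its sealed components.

\begin{lemma}
\label{lem:flood}
The terminal shapes of the flooded system are exactly the outcomes of the simple walks.

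Moreover, suppose that $w$ lies in a hole-free shape $S$, and that all its closed sides are boundary sides of $S$. Then its outcome is $S$ if every boundary side of $S$ is a closed side of $w$, and $\Z^2$ otherwise.
\end{lemma}

\begin{proof}
In a terminal assembly, the tiles of kind other than $*$ form a simple walk $w$. Nothing can enter a sealed component. Any other component contains a tile of kind $*$, and is therefore full. Conversely, given $w$, we can interleave the growth of $w$ with the flooding of its unsealed components, and the limit is terminal.

For the second part, let $C$ be a sealed component. Some side of $w$ faces $C$. That side is closed, so $C$ meets the complement of $S$, and therefore contains it. If $C$ also met $S$, then by the connectedness of $S$ some side of $w$ would face $C\cap S$, and such a side is not closed. So the only possible sealed component is $\Z^2\setminus S$. It is one exactly when every boundary side of $S$ is a closed side of $w$.
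\end{proof}

\subsection{Walling in a verified tiling}

Consider a finite set of Wang tiles, each carrying a letter, with a distinguished edge label called the \emph{border}. A \emph{rooted tiling} places matching Wang tiles on a finite shape $Z$, so that the border appears exactly on the boundary sides of $Z$. We require the south and west sides of the origin to be boundary sides. The \emph{base word} is formed by the letters at $(0,0),(1,0),\dots$, for as long as the south sides of these positions are boundary sides.

For a finite hole-free shape $X$ and $L\ge3$, the \emph{core} of $X^L$ is
\[
Z(X,L)=\{z : z+\{0,1\}^2\subseteq X^L\}.
\]
It consists of a square of side $L-1$ for each cell of $X$, a \emph{seam} of width 1 for each pair of adjacent cells, and a single \emph{junction} cell for each $2\times2$ square of $X$. It is hole-free. The \emph{rim} of $X^{2L}$ is the set of its cells that have one of their eight neighbors outside $X^{2L}$. Removing the rim leaves exactly $Z(X,L)^2+(1,1)$.

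\begin{lemma}
\label{lem:wall}
Fix a set of Wang tiles. Let $\mathcal L$ be the language of a finite automaton of size $e$. Suppose that the domain of every rooted tiling with base word in $\mathcal L$ is a translate of some core $Z(X,L)$. Then there is a temperature 1 system with $O(e)$ tile types whose terminal shapes are $\Z^2$ and, for each such domain, one translate of $X^{2Lc}$. The scale $c$ and the implied constant depend only on the Wang tiles.
\end{lemma}

\begin{proof}
We describe a walk automaton that tours $Z^2$ while checking a tiling of $Z$, and then follows the rim. The system is the flooded system of its plain automaton.

\paragraph{A spanning tree.}
Call an edge between adjacent cells of $Z$ a \emph{tree edge} unless it is the east edge of a $2\times2$ square contained in $Z$. The tree edges connect $Z$. If $Z$ is hole-free, then every bounded face of its grid graph is a unit square, so by Euler's formula they form a spanning tree.

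A \emph{record} for a cell consists of a Wang tile, a claim about which of its eight neighbors are in $Z$, and a parent direction, which is absent for the root. The Wang tile must show the border exactly toward the side neighbors claimed absent. A diagonal neighbor may be claimed only together with a side neighbor adjacent to it. The claims determine which edges at the cell are tree edges. The parent edge must be one of them, and the others lead to its \emph{children}.

\paragraph{The tour.}
Each cell of $Z$ has four \emph{quadrants} in $Z^2$. The walk visits them in the cyclic order SW, SE, NE, NW, and we associate with them the directions south, east, north and west respectively. From a quadrant, the walk steps in the associated direction if the record has a tree edge there. Otherwise it steps to the next quadrant of the same cell. It enters the SW quadrant of the root from the south, and the tour ends at the NW quadrant of the root. The record of the root must claim no south or west neighbor. On a spanning tree, this is the usual walk around the tree.

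The state holds the record of the current cell. A new record is guessed whenever a tree edge is crossed, and on entering a child its parent direction must point back. Every side of a quadrant, other than its entry and exit, is colored as follows. A side facing another quadrant of the same cell shows the whole record. A side facing another cell shows the Wang label of that edge, and the claims about the six positions common to the $3\times3$ neighborhoods of the two cells. When a tree edge is crossed, the automaton compares these last data directly. The tour begins by running along the base word, and during this stretch the automaton also checks that the word is in $\mathcal L$. No side is closed during the tour.

\paragraph{A completed tour is correct.}
Consider a zipper that completes the tour. Say that a cell is \emph{opened} when the walk enters it as a child or as the root. The open cells form a stack. When the walk leaves the top cell by its parent edge, it lands on the next quadrant of the cell below it in the stack. This quadrant abuts the previously visited quadrant of that cell, along two colored sides. So the record guessed is the one that the cell had before.

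It follows that the tour can end only after all four quadrants of every opened cell have been visited, with a single record. Since the walk is simple, the opened cells are distinct. They form a shape $Z$. Any two adjacent cells of $Z$ were compared, by the automaton or by colors, so their Wang labels and their claims agree. In particular, they claim each other.

Conversely, every claimed side neighbor is in $Z$. This is clear along tree edges, which include all horizontal edges. Suppose that $p$ claims its north neighbor along an edge that is not a tree edge. Then $p$ also claims its west and northwest neighbors. The west neighbor is in $Z$ and claims the northwest one, which is in $Z$ by induction on the abscissa. As the claims agree, the northwest neighbor claims its east neighbor, which is therefore in $Z$. South neighbors are treated in the same way.

We thus have a rooted tiling with base word in $\mathcal L$, and $Z$ is a core. Two diagonally adjacent cells of a hole-free shape have a common neighbor in it, so the claims about diagonal neighbors are also correct.

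\paragraph{The wall.}
The rim around $Z^2$ is a cycle. Each of its cells is \emph{straight}, with one boundary side, or a \emph{convex corner}, with two, or a \emph{concave corner}, with none. No two corners are consecutive. After the tour, the walk steps west onto the rim and follows it counterclockwise, closing exactly the boundary sides. Its first five positions are always $(-1,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$ and $(1,-1)$.

From the fifth on, each straight cell guesses the color of the adjacent quadrant. This color, with the parity of the position, gives the form of the next rim cell. For instance, suppose that the walk heads east at $(x,y)$. The next cell is a convex corner if $(x+1,y+1)\notin Z^2$, a concave corner if $(x+2,y)\in Z^2$, and straight otherwise. After a corner, the next cell is straight. So the closed sides of each rim state are dictated by the previous state, and they are correct even if its own motif is incomplete. After a full turn, the walk is blocked by the first rim cell.

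\paragraph{The outcomes.}
A simple fine walk that does not complete the tour has no closed side, so its outcome is $\Z^2$. One that completes it determines a core $Z(X,L)$. It lies in the corresponding translate $S$ of $X^{2Lc}$, and closes only boundary sides of $S$. By Lemma~\ref{lem:flood}, its outcome is $S$ or $\Z^2$. Finally, every rooted tiling with base word in $\mathcal L$ gives a zipper that runs through the whole rim. Its fine walk is simple by Lemma~\ref{lem:motif}, and has outcome $S$.
\end{proof}

\subsection{Squares and arbitrary shapes}

It remains to store $K$ bits in an automaton of size $O(K/\log K)$. At temperature 2, the analogous saving comes from a change of base \cite{ACGH}. Here we can use guessing instead.

Let $f:\{0,1\}^b\to\{0,1\}^b$, and write $\bar u$ for the word $u$ in a second copy of the binary alphabet. The \emph{table} of $f$ is the concatenation of the words $\bar uf(u)$, in increasing order of $u$. Its \emph{content} is the sequence of its $b2^b$ unbarred bits. Let $\mathcal L_f$ be the set of words that begin with one or more words $\bar uf(u)$, in any order, followed by a blank.

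This language has an automaton of size $O(2^b)$. A branching binary tree reads $\bar u$, and its leaf $u$ is identified with the leaf $f(u)$ of a merging binary tree, which reads $f(u)$. The table is the only concatenation of words $\bar uf(u)$ that is \emph{well formed}, meaning that its barred blocks count from all zeros to all ones. A Turing machine independent of $f$ checks this in polynomial time. If $b$ is least with $b2^b>K$, then $2^b=O(K/\log K)$.

\begin{theorem}
\label{thm:finite}
For every large enough $N$, there is a temperature 1 system with $O(\log N/\log\log N)$ tile types that has exactly two terminal shapes: an $N\times N$ square and $\Z^2$. For every finite hole-free shape $X$ of Kolmogorov complexity $K$, there is a temperature 1 system with $O(K/\log K)$ tile types that has exactly two terminal shapes: a scaled copy of $X$ and $\Z^2$.
\end{theorem}

\begin{proof}
We use standard Wang tile layers. Marking columns and rows as first, middle or last forces a rectangle, and a diagonal signal between opposite corners forces a square. Other layers hold the space-time diagram of a Turing machine started on the bottom row.

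\paragraph{Squares.}
Take Wang tiles that force a single square, whose bottom row carries a word followed by blanks. One layer must accept this word as well formed before the top row. Another layer is a binary counter in the columns of the unbarred bits, with carries passing through the other columns. It starts from the content of the word and adds one in each row, without overflow, and it must show all ones in the top row. If the content has $\ell$ bits and value $v$, the side of the square is thus $s=2^\ell-v$. These Wang tiles do not depend on $N$. Let $c$ be the scale that Lemma~\ref{lem:wall} gives for them.

Write $N=c(2s+2)+r$ with $0\le r<2c$. Choose $b$ least with $\ell=b2^b>\log_2s$, and $f$ with content $2^\ell-s$. For large $N$, the check of the table fits in a square of side $s$. So there is a rooted tiling with base word in $\mathcal L_f$, and all of them have this square as domain. It is the core $Z(\{0\},s+1)$. Lemma~\ref{lem:wall} gives a system with $O(\log N/\log\log N)$ tile types, whose terminal shapes are $\Z^2$ and a square of side $N-r$.

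To add the remainder, stretch northward by $r$ cells the motif of each rim state whose north side is closed, and stretch eastward each one whose east side is closed. The new rows and columns are inserted next to the closed side, so that ports, bumps and dents do not move. The proof of Lemma~\ref{lem:wall} then applies with $S$ the $N\times N$ square, at the cost of a constant factor.

\paragraph{Arbitrary shapes.}
We let square regions carry a program and exchange it with their neighbors, as in \cite{SW,DRS}. The content of a table $w$, with a final $10\cdots0$ removed, is read as a program for a shape $X(w)$. Let $p_0$ be the westernmost cell in the bottom row of this shape.

The Wang tiles form squares, seams and junctions. Every tile of a square carries the same $3\times3$ pattern of bits and the same \emph{root flag}. The bottom row of a square has five tracks, each holding a word followed by blanks: a word $w$, and a word $u_d$ for each direction $d$. The word $u_d$ is copied to side $d$ of the square, directly for south and north, and by reflection in the diagonal for east and west.

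If the pattern shows no neighbor in direction $d$, that side of the square shows the border. Otherwise it shows $u_d$, the marks first, middle and last, and the six bits of the pattern shared with that neighbor. It must then be followed by a seam, which copies these data to another square. Each end of a seam shows the border or requires a junction, as the pattern indicates. A junction requires four seams.

A Turing machine runs in each square, and must accept exactly in the top row. It checks that $w$ is well formed and computes $X(w)$. It then checks that, for some $p\in X(w)$:
\begin{itemize}
\item the pattern is the neighborhood of $p$ in $X(w)$;
\item each $u_d$ encodes $w$ and the unordered pair $\{p,p+d\}$;
\item the root flag is set if and only if $p=p_0$.
\end{itemize}
It makes all these comparisons for every $p\in X(w)$, moving its head independently of their results. Its running time, and hence the side $L-1$ of the square, therefore depends on $w$ alone. The letter of a tile is its symbol on the track of $w$ if it is in the bottom row of a flagged square, and a dummy letter otherwise.

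Choose $f$ whose content is a shortest program for $X$, padded by $10\cdots0$. In a rooted tiling with base word in $\mathcal L_f$, the origin is the southwest corner of a flagged square. In this square, $w$ is the table of $f$ and $p=p_0$. If a square represents $p$, then it is followed in direction $d$ by a seam and a square exactly when $p+d\in X$. That square has the same $w$ and the same size, and it represents $p+d$. By connectedness, the domain is one fixed translate of $Z(X,L)$. Conversely, this core can be tiled in that way. Lemma~\ref{lem:wall} concludes the proof.
\end{proof}

\begin{remark}
Both bounds are optimal, by the counting arguments of \cite{RW,SW}. A temperature 1 system with $n$ tile types is described by $O(n\log n)$ bits, and if it has only one finite terminal shape, a search finds it. So the first bound is tight for almost all $N$. The second is tight for every $X$, taken up to translation, that is not itself a scaled copy of a smaller shape. We make no claim that the finite outcome is likely under random assembly.
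\end{remark}

\section{Building uncomputable shapes}
\label{sec:infinite}

For $x\in\{0,1\}^\N$, let $h_{-1}=0$ and $h_t=h_{t-1}+1+x_t$, and define the hole-free shape
\[
W_x=\{(i,j) : i\ge0,\ -2\le j\le h_{\lfloor i/2\rfloor}\}.
\]
Recall that $\mathcal A\subseteq\{0,1\}^\N$ is $\Sigma^1_1$ if there is a decidable relation $R$ such that
\[
x\in\mathcal A\iff\exists g\in\N^\N\ \forall n\ R(x_0\dots x_{n-1},\,g_0\dots g_{n-1}).
\]
We refer to \cite{Sacks} for the facts on the analytical hierarchy used below. As in Harel's recurring domino problems \cite{Harel}, we express this condition by asking for an event to happen infinitely often. Here, the event is the laying of one more piece of wall.

\begin{theorem}
\label{thm:analytic}
A set $\mathcal A\subseteq\{0,1\}^\N$ is $\Sigma^1_1$ if and only if, for some scale $c$, there is a temperature 1 system whose terminal shapes are exactly $\Z^2$ and the $W_x^c$ with $x\in\mathcal A$.
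\end{theorem}

\begin{proof}
For any system, the statement that some sequence of attachments has a terminal limit with domain $W_x^c$ is $\Sigma^1_1$ in $x$. This proves one direction. For the other, let $R$ define $\mathcal A$.

\paragraph{The machine.}
We use a nondeterministic sweeping machine whose tape starts at row $0$ and grows upward. \emph{Stage $t$} consists of an upward sweep in column $2t$ and a downward sweep in column $2t+1$. The upward sweep guesses a bit $x_t$, extends the tape to row $h_t$, and records $x_t$ there.

On another track, the machine simulates the following procedure, pausing whenever it needs more tape or more bits of $x$. For $n=0,1,\dots$, check $R(x_0\dots x_{n-1},g_0\dots g_{n-1})$. If it fails, idle forever. If it holds, declare the current stage \emph{accepting}, and then guess $g_n$ in unary, which may go on forever. There is a run that guesses $x$ and has infinitely many accepting stages if and only if $x\in\mathcal A$.

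\paragraph{The walk.}
We modify the walk automaton of Section~\ref{sec:sweep}. The walk starts at $(0,-2)$, with entry side east, and goes up to $(0,0)$ to begin the first sweep. It closes the west sides of all cells of column $0$ and of all appended cells. It closes the north side of the top cell of each column, and the south side of each cell that it visits in row $-2$.

After an accepting stage $t$, the walk makes a detour between $(2t+1,0)$ and $(2t+2,0)$, carrying the machine's data in its state. Let $2s$ be the last column in which it came up from row $-2$. The detour goes down to $(2t+1,-1)$, west to $(2s+1,-1)$, down to $(2s+1,-2)$, east to $(2t+2,-2)$, and up to $(2t+2,0)$.

The automaton knows whether $s=t$, and in that case the detour is fixed. Otherwise it finds its two turning points by colors. When it is not an entry or exit, the south side of a cell in row $0$ shows whether the walk came up from row $-2$ in the previous column. The westward part of the detour guesses these colors on its north sides. In turn, its south sides show which of its cells is the first, and the eastward part guesses those. So the zippers are again exactly the runs and their initial parts, now with their detours.

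\paragraph{The outcomes.}
Take the flooded system of the plain automaton, placed so that the blocks of $W_x$ make up $W_x^c$. No east side is ever closed. If a fine walk is finite, then every component of its complement is faced by an east side of the walk. For a bounded component, look west of its westernmost cell. For the unbounded one, look east of the easternmost cell of the walk. So all finite fine walks have outcome $\Z^2$.

By Lemma~\ref{lem:motif}, the infinite simple fine walks are exactly those of the infinite runs. If the run guesses $x$, its fine walk lies in $W_x^c$ and closes only boundary sides. It closes all the west and north ones. It closes all the south ones if and only if infinitely many stages are accepting. By Lemma~\ref{lem:flood}, its outcome is $W_x^c$ in that case, and $\Z^2$ otherwise.
\end{proof}

\begin{corollary}
\label{cor:hyp}
For $x\in\{0,1\}^\N$, the following are equivalent:
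\begin{enumerate}
\item $x$ is hyperarithmetical;
\item for some $c$, a temperature 1 system has exactly the two terminal shapes $W_x^c$ and $\Z^2$;
\item for some $c$, a system at some temperature has countably many terminal shapes, and $W_x^c$ is one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
If $x$ is hyperarithmetical, then $\{x\}$ is $\Sigma^1_1$, so (1) implies (2). Clearly (2) implies (3). Under (3), the set of all $y$ such that $W_y^c$ is a terminal shape is countable and $\Sigma^1_1$. By the effective perfect set theorem, all members of such a set are hyperarithmetical.
\end{proof}

\begin{corollary}
\label{cor:decision}
For planar temperature 1 systems with a single seed tile at the origin, deciding whether
\begin{enumerate}
\item two systems have the same terminal assemblies is $\Pi^0_1$-complete;
\item a system has a finite terminal assembly is $\Sigma^0_1$-complete;
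\item a system has only one terminal shape is $\Pi^1_1$-complete;
\item two systems have the same terminal shapes is $\Pi^1_2$-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
All our constructions are effective, and can be translated to put the seed at the origin. The upper bounds in (2), (3) and (4) follow by writing out the definitions, with quantifiers over sequences of attachments.

(1) The finite producible assemblies determine the terminal ones. Conversely, at temperature 1 they are exactly the finite parts of terminal assemblies that contain the origin and are connected by matching glues of positive strength. So two systems have the same terminal assemblies if and only if they have the same finite producible assemblies, which is a $\Pi^0_1$ condition.

Hardness needs only the gadget of \cite{AKKRS}. Given a Turing machine $M$, take a sweeping machine that simulates it. Let its walk move to a special final state just after reading that $M$ has halted. The first system has the transitions of the plain automaton as its only rules. The second omits those that lead into the motif of the final state. A simple fine walk can reach that motif if and only if $M$ halts. So the two systems have the same terminal assemblies if and only if $M$ does not halt.

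(2) Apply Lemma~\ref{lem:wall} to Wang tiles that force a square containing a halting computation of $M$, with no condition on the base word.

(3) Given a computable tree of finite sequences of integers, let $R$ ignore $x$ and test membership in the tree. The system of Theorem~\ref{thm:analytic} has $\Z^2$ as its only terminal shape if and only if the tree has no infinite branch. This property of computable trees is $\Pi^1_1$-complete.

(4) Every $\Pi^1_2$ sentence can be put effectively in the form $\mathcal A=\{0,1\}^\N$, with $\mathcal A$ a $\Sigma^1_1$ set. Compare the systems of Theorem~\ref{thm:analytic} for these two sets, built at a common scale, as Lemma~\ref{lem:motif} allows.
\end{proof}

\section{Future work}

Directed systems build only semilinear shapes, and systems with two terminal shapes reach all hyperarithmetical sets. The case in between is not decided by our methods. Corollary~\ref{cor:decision} shows that the systems concerned cannot be recognized by any algorithm, but their shapes might still be simple.

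\begin{openproblem}
If a planar temperature 1 system has only one terminal shape, must this shape be semilinear?
\end{openproblem}

In Theorem~\ref{thm:finite}, the flood is what makes all failures alike, and it is infinite.

\begin{openproblem}
Can $N^{o(1)}$ tile types give a temperature 1 system whose only terminal shape is the $N\times N$ square?
\end{openproblem}

Finally, the walks of Theorem~\ref{thm:as} know their row, but they know their column only modulo $c$. This is why the shapes $P_{A,c}$ are periodic in one direction.

\begin{openproblem}
Which shapes can be assembled with probability one at temperature 1? In particular, can one assemble $\Z^2\setminus\{(0,cj):j\in A\}$ for some set $A$ that is not eventually periodic?
\end{openproblem}

\end{document}
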